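\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Lengths of permutation resolutions]
{Lengths of permutation resolutions of modules over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

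\begin{abstract}
We study the least $n$ such that every module over $\Z\Gamma$
is a direct summand of a module with a permutation resolution of length $n$.
By a theorem of Katsura, $n=1$ exactly when the Sylow subgroups of the finite group $\Gamma$ are cyclic.
We show that $n$ is finite for every $\Gamma$, is determined by the Sylow subgroups, and satisfies explicit bounds.
For an elementary abelian $p$-group of rank $r\geq 2$,
it equals $2r-2$ if $p=2$, and it differs from $2(p-1)(r-1)$ by at most one if $p$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how long a resolution of an integral representation
by permutation modules has to be.
We write $\Gamma$ for a finite group, $p$ for a prime, and $C_n$ for the cyclic group of order $n$.
Modules need not be finitely generated.
The Klein four-group counts as a dihedral group.

\begin{definition}
A {\em permutation resolution of length $n$} of a $\Z\Gamma$-module $M$ is an exact sequence
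\[
0\to F_n\to\cdots\to F_1\to F_0\to M\to 0
\]
in which each $F_j$ is a permutation module $\Z[X_j]$ on a possibly empty $\Gamma$-set $X_j$.
\end{definition}

\begin{definition}
The {\em permutation dimension} $\delta(\Gamma)$ is the least $n\geq 1$ such that every
$\Z\Gamma$-module is a direct summand of a module with a permutation resolution of length $n$.
We write $\delta^+(\Gamma)$ for the least $n\geq1$ such that
every $\Z\Gamma$-module itself has such a resolution.
\end{definition}

A module has a permutation resolution of length one if and only if it has a permutation presentation
in the sense of Katsura \cite{Ka}, and this property passes to direct summands
(Lemma~\ref{Lem:one}).
Thus the main theorem of \cite{Ka} says that $\delta(\Gamma)=1$
if and only if all Sylow subgroups of $\Gamma$ are cyclic.
Our main theorem extends this to all finite groups.
The {\em rank} of a $p$-group means the largest rank of an elementary abelian subgroup.

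\begin{theorem}\label{Thm:Main}
For every finite group $\Gamma$, the number $\delta(\Gamma)$ is the maximum of $\delta(P)$
over the Sylow subgroups $P$ of $\Gamma$, and
$\delta(\Gamma)\leq\delta^+(\Gamma)\leq 2\delta(\Gamma)+1$.
For a $p$-group $P$ of order $p^a>1$ and rank $r$, the following hold.
\begin{enumerate}
\item We have $2(p-1)(r-1)-1\leq\delta(P)<4arp^{a+1}$.
\item If $P$ is the product of a cyclic group and an elementary abelian group, then
\[
2(p-1)(r-1)-1\leq\delta(P)\leq 2(p-1)(r-1)+1.
\]
\item If $p=2$, then $\delta(P)\geq 2r-2$.
If $P$ is the product of a dihedral group and an elementary abelian group, then
\[
\delta(P)=\delta^+(P)=2r-2.
\]
\end{enumerate}
\end{theorem}

For example, $\delta(C_2^{\,r})=\delta(SL_2(\F_{2^r}))=2r-2$ for $r\geq 2$.
The theorem determines $\delta(\Gamma)$ to within one whenever all Sylow subgroups are elementary abelian.
The case $r=1$ of (2) is Katsura's theorem, which we use in the proof.

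The theorem stops short of a complete determination of $\delta$.
For odd $p$ and $r\geq 2$, we do not know which of the three values in (2) occurs.
The bounds in (1) are far apart,
and we do not know whether $\delta=\delta^+$ in general.

Earlier work on lengths over $\Z$ concerns resolutions which are {\em $H^0$-exact},
that is, exact on the fixed points of every subgroup.
Building on Endo and Miyata \cite{EM}, Arnold \cite{A,A2} treated the lengths one and two
for finitely generated modules.
Bouc, Stancu and Webb \cite{BSW} completed his work.
They showed that $H^0$-exact resolutions of bounded length exist only when
the Sylow subgroups are cyclic or dihedral.
For all other groups we must therefore give up $H^0$-exactness.
We deduce from their result that these are also precisely the groups with $\delta>2$
(Proposition~\ref{Prop:two}).

Without $H^0$-exactness, finite resolutions of finitely generated modules
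were constructed by Balmer and Benson \cite{BB}, over fields and up to direct summands,
and by Balmer and Gallauer \cite{BG}.
The latter paper also covers regular coefficient rings up to direct summands,
recovering an unpublished result of Rouquier; see \cite{GP} for infinite groups.
These are existence theorems.
Over a field of characteristic $p$, the optimal length for finitely generated modules
was found by Walsh \cite{W} to be $p-2$ for $C_p$,
and by Harman \cite{H} to be $2$ for $C_2\times C_2$.
We know of no earlier computation of the optimal length in rank three or more,
or for a non-cyclic group of odd order.

Our upper bounds come from the following theorem.
A module is {\em permutation projective} if it is a direct summand of a permutation module.
Let $\rho(\Gamma)$ be the least $n\geq 1$, possibly infinite, such that every $\Z\Gamma$-module has an
$H^0$-exact resolution of length $n$ by permutation projective modules.

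\begin{theorem}\label{Thm:Tec}
For every $m\geq0$, we have
$\delta(\Gamma\times C_p^{\,m})\leq\rho(\Gamma)+2(p-1)m$.
If $p=2$, the same bound holds for $\delta^+$.
\end{theorem}

The lower bounds use central elements as maps which vanish on cohomology.
This idea comes from the study of ghost numbers \cite{CCM,CW}.
We apply it on a generic hypersurface, using a theorem of Orlov,
and our test module is modelled on Kn\"orrer periodicity \cite{Kn}.

The paper is arranged as follows.
Section~\ref{Sec:Obs} proves the lower bounds.
Section~\ref{Sec:Red} contains the reduction to Sylow subgroups,
compares $\delta$ with $\delta^+$, and treats the dimensions one and two.
In Section~\ref{Sec:Bimod} we construct a complex of bimodules over $C_p$.
In Section~\ref{Sec:Upper} we use it to prove Theorem~\ref{Thm:Tec},
and we finish the proof of Theorem~\ref{Thm:Main}.
Complexes are graded homologically, and $\Sigma$ denotes the shift.

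\section{An obstruction to short permutation resolutions}\label{Sec:Obs}

In this section, we prove the following.

\begin{proposition}\label{Prop:lower}
Let $E=C_p^{\,r}$ with $r\geq2$, and set $\mu=(p-1)(r-1)$.
Then $\delta(E)\geq 2\mu-1$. If $p=2$, then $\delta(E)\geq2\mu$.
\end{proposition}

Write $\Z E=\Z[x_1,\dots,x_r]/(f_1,\dots,f_r)$ with $f_i=(1+x_i)^p-1$.
Choose $\lambda_1=1,\lambda_2,\dots,\lambda_r\in\overline{\F}_p$ linearly independent over $\F_p$.
Let $T$ be the localization of $\Z[t_2,\dots,t_r]$ at the kernel of $t_i\mapsto\lambda_i$.
It is a regular local ring of dimension $r$, with maximal ideal $\fm$ and finite residue field $k$.
Set
\[
W=f_1+\sum_{i=2}^r t_if_i,\qquad
\fn=(\fm,x_1,\dots,x_r)\subset T[x],\qquad
Q=T[x]_{\fn}/(W).
\]
For a noetherian ring or scheme, $\Dsg$ denotes the bounded derived category of
finitely generated modules, or of coherent sheaves, modulo perfect complexes.
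The exact functor $L(M)=(M\otimes_\Z T)_\fn$ induces a functor $\Dsg(\Z E)\to\Dsg(Q)$.
We have $L(\Z)=T=Q/(x_1,\dots,x_r)$.

\begin{lemma}\label{Lem:L}
The following hold in $\Dsg(Q)$.
\begin{enumerate}
\item Every finitely generated $Q$-module is isomorphic to $L(M)$
for some finitely generated $\Z E$-module $M$.
\item For a finitely generated permutation module $F$, the object $L(F)$ is a finite sum of copies of $T$.
For a complex $F_1\to F_0$ of such modules, $L(F_1\to F_0)$ is a finite sum of copies of $T$ and $\Sigma T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y\subset\mathbb{P}^{r-1}_{\Z[x]}$ be the hypersurface $\sum_i T_if_i=0$.
Orlov's theorem \cite{O}, in the form valid over any regular ring of finite dimension
\cite[Theorem 2.10 and the discussion after it]{BW}, states that
$M\mapsto M\otimes_\Z\mathcal{O}_{\mathbb{P}^{r-1}_\Z}$ is an equivalence $\Dsg(\Z E)\to\Dsg(Y)$.
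The ring $Q$ is a local ring of $Y$, and $L$ is this equivalence followed by passage to the stalk.
Every finitely generated $Q$-module is the stalk of a coherent sheaf.
Every object of $\Dsg(\Z E)$ is isomorphic to a module, since $\Z E$ is Gorenstein \cite{Bu}.
This proves (1).

(2) We first show that $L(\Z[E/H])=0$ for every proper subgroup $H$.
Let $\Xi\subset\Z^r$ be the inverse image of $H\subset E=\F_p^r$,
and write $g^\xi=\prod_i(1+x_i)^{\xi_i}$ for $\xi\in\Xi$.
Then $L(\Z[E/H])=T[x]_\fn/I$,
where $I$ is generated by the regular sequence of the elements $g^\xi-1$ with $\xi$ in a basis of $\Xi$.
The map $\xi\mapsto g^\xi-1$ induces an isomorphism $k\otimes\Xi\cong I/\fn I$,
under which $W$ corresponds to $\sum_i\lambda_i\otimes pe_i$.
The map $\F_p^r\to\Xi/p\Xi$ given by $e_i\mapsto pe_i$ has kernel $H$,
and $(\lambda_i)_i\notin k\otimes H$ by linear independence.
Hence $W$ belongs to a minimal generating set of $I$.
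So $I/(W)$ is generated by a $Q$-regular sequence, and $L(\Z[E/H])$ is perfect.

The first assertion follows. Moreover, $L(F_1\to F_0)$ is the cone of the integer matrix
between the trivial summands of $F_1$ and $F_0$, and we may put this matrix in diagonal form.
Integers prime to $p$ are units in $T$.
We have $p\cdot\id_T=0$ in $\Dsg(Q)$,
because $p\cdot\id_\Z$ factors through $\Z[E/H]$ for a subgroup $H$ of index $p$.
This gives the second assertion.
\end{proof}

We next bring $W$ into a normal form.

\begin{lemma}\label{Lem:coord}
There exist coordinates $z_1,\dots,z_r$ with $T[z]=T[x]$ and $(z_1,\dots,z_r)=(x_1,\dots,x_r)$,
and elements $c_2,\dots,c_r,s\in T$, with the following properties.
Put $\fb=(z_2^p,\dots,z_r^p)$.
\begin{enumerate}
\item We have $W=z_1b+W_0$, where $W_0\in T[z_2,\dots,z_r]$ lies in $\fb$,
and $b\equiv p(1+u)^{p-1}\pmod{z_1}$ for some $u\in(z_2,\dots,z_r)$.
\item We have $W\equiv z_1^p+\sum_{i\geq2}c_iz_i^p$ modulo $(p)+\fb^2$.
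\item The element $c_2$ is a unit, and $p,c_3,\dots,c_r,s$ is a regular system of parameters of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $c_2=t_2-t_2^p$ is a unit because $\lambda_2\notin\F_p$.
As $k$ is perfect, for $j\geq3$ we can choose $\gamma_j\in T$ such that
$c_j=t_j-t_j^p-c_2\gamma_j^p$ lies in $\fm$.
In $T/pT$, the matrix $(\partial c_j/\partial t_l)_{j,l\geq3}$ is the identity.
So $c_3,\dots,c_r$ are part of a regular system of parameters of $T/pT$, and we can choose $s$ as in (3).

Set $z_2=x_2+\sum_{j\geq3}\gamma_jx_j$ and $z_j=x_j$ for $j\geq3$.
Let $J$ be the nilpotent ideal $(z_2,\dots,z_r)$ of the $p$-torsion free graded ring
$T[z_2,\dots,z_r]/(z_2^p,\dots,z_r^p)$.
For $w\in J^n$ with $n\geq1$, the power $w^p$ vanishes modulo $p$, so $w^p\in pJ^{np}$.
Hence $\varphi(v)=((1+v)^p-1)/p$ defines a map $J\to J$, and
\[
\varphi(v+w)\equiv\varphi(v)+w\pmod{J^{n+1}}\qquad(v\in J,\ w\in J^n).
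\]
By successive approximation, $\varphi$ is surjective.
Choose $u\in T[z_2,\dots,z_r]$ without constant term whose image in $J$ satisfies
$\varphi(u)=-\sum_{i\geq2}t_i\varphi(x_i)$.
The linear part of $u$ is $-\sum_{i\geq2}t_ix_i$.

Set $z_1=x_1-u$ and $W_0=W|_{z_1=0}$. Then (1) holds by the choice of $u$.
Modulo $(p)+\fb^2$, we have
\[
W\equiv z_1^p+u^p+\sum_{i\geq2}t_ix_i^p
\equiv z_1^p+\sum_{i\geq2}(t_i-t_i^p)x_i^p
\equiv z_1^p+\sum_{i\geq2}c_iz_i^p.\qedhere
\]
\end{proof}

Our test module is
\[
N=T[\psi_2,\dots,\psi_r]/(\psi_2^p,\dots,\psi_r^p),
\]
on which $z_1$ acts as $0$, $z_2$ as $s\psi_2$, and $z_j$ as $\psi_j$ for $j\geq3$.
Both $z_1$ and $\fb$ annihilate $N$, so $N$ is a $Q$-module.
Consider its endomorphism
\[
\theta=\psi_2\cdot z_2^{p-2}z_3^{p-1}\cdots z_r^{p-1}
=s^{p-2}(\psi_2\cdots\psi_r)^{p-1}.
\]
The first expression has $\mu-1$ factors of the form $z_i$.

\begin{lemma}\label{Lem:N}
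The following hold in $\Dsg(Q)$.
\begin{enumerate}
\item The endomorphism $\theta$ is non-zero.
\item The endomorphism $\psi_2$ annihilates $\Hom(\Sigma^jT,N)$ for even $j$.
If $p=2$, it does so for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'$ be $N$ or $T$, and choose any expression
\[
W(z)-W(z')=\sum_i(z_i-z_i')W_i(z,z').
\]
The Koszul complex of the elements $z_i\otimes1-1\otimes z_i$ on $T[z]\otimes_TN'$
is a free resolution of $N'$ over $T[z]$,
and the $W_i$ give a homotopy of square zero for multiplication by $W$.
Shamash's construction \cite[Section 7]{Ei} turns these data into a free resolution over the hypersurface.
Hence, for large $n$, the group $\Ext^n_Q(N',N)$ is the cohomology in the parity of $n$ of
the $\Z/2$-graded complex
\begin{equation}\label{Eq:Kos}
\Hom_T(N',N)\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_r),\qquad
\displaystyle\sum_i\Big((z_i-z_i')\,\xi_i+W_i\frac{\partial}{\partial\xi_i}\Big).
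\end{equation}
Here $z_i$ acts through $N$ and $z'_i$ acts through $N'$.
For large $n$ this group is also $\Hom_{\Dsg(Q)}(N',\Sigma^nN)$,
and $\Sigma^2$ is isomorphic to the identity on $\Dsg(Q)$ (see \cite{Bu}).
So \eqref{Eq:Kos} computes these groups for all $n$.

(1) Take $N'=N$, and let $\fa=(p,c_3,\dots,c_r,s^{p-1})\subset T$.
We choose the $W_i$ term by term from Lemma~\ref{Lem:coord}~(2).
The term $z_i^p$ contributes $\sum_lz_i^l(z_i')^{p-1-l}$.
This acts as zero for $i=1$, and it is divisible by $s^{p-1}$ for $i=2$.
For $i\geq3$ it comes with the coefficient $c_i$.
An element of $\fb^2$ has divided differences in the ideal generated by the $z_j^p$ and $(z_j')^p$ with $j\geq2$,
and these act as zero.
A multiple of $p$ contributes multiples of $p$.
Thus each $W_i$ maps $\End_T(N)$ into $\fa\End_T(N)$.

It follows that the component of exterior degree zero of every coboundary lies in $\fa\End_T(N)$.
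Since $s^{p-2}\notin\fa$, the cocycle $\theta\otimes1=\theta\cdot(\id\otimes1)$ is not a coboundary.
Hence $\theta\neq0$ in $\Dsg(Q)$.

(2) Take $N'=T$, so that $z'=0$.
By Lemma~\ref{Lem:coord}, we may take $W_1=b$, and
$W_i\equiv c_iz_i^{p-1}$ modulo $(p)+\fb$ for $i\geq2$.
On $N$, the element $z_1$ acts as zero and $b$ acts as $p$ times an automorphism.
Hence \eqref{Eq:Kos} maps quasi-isomorphically onto $(N/pN)\otimes\bigwedge(\xi_2,\dots,\xi_r)$.
The latter is the tensor product over $\overline T=T/pT$ of the complexes
\[
K_i=\overline T[\psi_i]/(\psi_i^p)\otimes\textstyle\bigwedge(\xi_i),\qquad
z_i\xi_i+c_iz_i^{p-1}\,\partial/\partial\xi_i\qquad(2\leq i\leq r).
\]
For $j\geq3$, the complex $K_j$ is the direct sum of a contractible complex and the Koszul complex
$\overline T\xi_j\to\overline T\psi_j^{p-1}$ of $c_j$.
So the cohomology is that of $K_2\otimes V$, compatibly with $\psi_2$,
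where $V=\overline T/(c_3,\dots,c_r)$ is a discrete valuation ring with uniformizer $s$.

The even cocycles of $K_2\otimes V$ form the kernel of $s\psi_2$.
This is $V\psi_2^{p-1}$, which is annihilated by $\psi_2$.
If $p=2$, the odd cocycles form the kernel of $c_2s\psi_2$, which is also annihilated by $\psi_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:lower}]
Let $n=2\mu-2$ if $p$ is odd and $n=2\mu-1$ if $p=2$. Suppose that $\delta(E)\leq n$.
Choose a finitely generated module $M$ with $L(M)\cong N$.
It is a direct summand of a module $M'$ with a permutation resolution $X'$ of length $n$.
Lift $M\to M'$ to a chain map from a resolution of $M$ by finitely generated free modules to $X'$.
Its image lies in a subcomplex $X\subset X'$ of finitely generated permutation modules.
Then $M$ is a retract of $X$ in the derived category, and $N$ is a retract of $L(X)$.

Filter $X$ so that the successive quotients are the $\mu$ complexes
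$X_{2j+1}\to X_{2j}$ for $0\leq j<\mu$.
By Lemma~\ref{Lem:L}~(2), $L$ takes each of them to a sum of shifts of $T$.
So the group of maps from it to $N$ is annihilated by every $z_i$.
For the last quotient, this group is also annihilated by $\psi_2$, by Lemma~\ref{Lem:N}~(2).
Here we use that $X_{2\mu-1}=0$ when $p$ is odd.
By the long exact sequences, $\Hom(L(X),N)$ is annihilated by
$\psi_2$ times any product of $\mu-1$ of the $z_i$, and in particular by $\theta$.
Since $N$ is a retract of $L(X)$, we get $\theta=0$ in $\Dsg(Q)$.
This contradicts Lemma~\ref{Lem:N}~(1).
\end{proof}

\section{Direct summands and Sylow subgroups}\label{Sec:Red}

In this section, we prove the first sentence of Theorem~\ref{Thm:Main} and collect what we need about $\rho$.

\begin{proposition}\label{Prop:Sylow}
We have $\delta(H)\leq\delta(\Gamma)$ for every subgroup $H$ of $\Gamma$.
The number $\delta(\Gamma)$ is the maximum of $\delta(P)$ over the Sylow subgroups $P$.
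\end{proposition}

\begin{proof}
Induction and restriction preserve permutation resolutions.
An $H$-module is a direct summand of the restriction of its induced module.
A $\Gamma$-module $M$ is a direct summand of $\bigoplus_P\Z\Gamma\otimes_{\Z P}M$,
with one Sylow subgroup $P$ for each prime, because the indices $[\Gamma:P]$ have no common divisor.
\end{proof}

A {\em lattice} is a $\Z\Gamma$-module which is free over $\Z$, of any rank.
Every lattice $X$ embeds in the free module $\Z\Gamma\otimes_\Z X$ with a lattice as cokernel.
Let $\cS$ be the stable category of lattices modulo projective modules.
It is triangulated and has direct sums.
It is equivalent to the bounded derived category of all $\Z\Gamma$-modules
modulo the bounded complexes of projective modules \cite{Bu,KV}.
So every module and every bounded complex defines an object of $\cS$.

For classes $\mathcal{A}$ and $\mathcal{B}$ of objects, let $\mathcal{A}*\mathcal{B}$
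consist of the objects $X$ which fit into a triangle $A\to X\to B\to\Sigma A$
with $A\in\mathcal{A}$ and $B\in\mathcal{B}$.
This operation is associative.
Let $\cP$ be the class of objects isomorphic to permutation modules, and put
\[
\cP[i,j]=\Sigma^i\cP*\Sigma^{i+1}\cP*\cdots*\Sigma^j\cP.
\]
This class is closed under direct sums.
It contains every complex of permutation modules concentrated in degrees $i,\dots,j$.

\begin{lemma}\label{Lem:stable}
Let $n\geq1$. A module $M$ has a permutation resolution of length $n$ if and only if $M\in\cP[0,n]$.
It is a direct summand of a module with such a resolution if and only if
it is a direct summand in $\cS$ of an object of $\cP[0,n]$.
\end{lemma}

\begin{proof}
Only the ``if'' parts need proof.
We claim that every object of $\cP[0,n]$ is isomorphic to a lattice with a permutation resolution of length $n$.
This is clear for $n=0$.
In general, the object is the cone of a map $X'\to F_0$, where $F_0$ is a permutation module
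and, by induction, $X'$ is a lattice with a resolution of length $n-1$.
The cone is the cokernel of $X'\to F_0\oplus(\Z\Gamma\otimes X')$, which proves the claim.

Present $M$ as $F/R$ with $F$ free, and let $U$ be the pushout of $R\to F$ and $R\to G=\Z\Gamma\otimes R$.
Then $U$ is a lattice and $M=U/G$ with $G$ free. So $M\cong U$ in $\cS$.
Suppose that $U$ is a direct summand in $\cS$ of a lattice $X$ with a permutation resolution of length $n$.
After adding a free module to $X$, we have $X=U\oplus U'$ as modules.
Lift $G\to X$ to the term of degree zero in the resolution, and add $G$ to the term of degree one.
This gives a resolution of $X/G=M\oplus U'$ of length $n$.

If $U\cong X$ in $\cS$, we can take $U'$ projective.
Adding another free module, we can take it free.
The same argument with $G\oplus U'$ in place of $G$ then resolves $M$.
\end{proof}

In particular, if $\delta(\Gamma)\leq n$, then for every $i\in\Z$
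every object of $\cS$ is a direct summand of an object of $\cP[i,i+n]$.

\begin{proposition}\label{Prop:strict}
We have $\delta(\Gamma)\leq\delta^+(\Gamma)\leq2\delta(\Gamma)+1$.
\end{proposition}

\begin{proof}
The first inequality is clear. Let $n=\delta(\Gamma)$, and let $X_0$ be an object of $\cS$.
Choose $X_1,X_2,\dots$ such that $X_{i-1}$ is a direct summand of $X_i$,
with $X_i\in\cP[0,n]$ for odd $i$ and $X_i\in\cP[n,2n]$ for even $i$.
Let $Y_i$ be the sum of countably many copies of $X_i$, and let $Y=\bigoplus_{i\geq1}Y_i$.
Since $Y_{i-1}\oplus Y_i\cong Y_i$, the object $Y$ is isomorphic both to the sum of the odd terms
and to the sum of the even terms.
Thus $Y$ lies in $\cP[0,n]$ and in $\cP[n,2n]$.
We also have $X_0\oplus Y\cong Y$.
The triangle $X_0\oplus Y\to X_0\to\Sigma Y$ gives
$X_0\in\cP[0,n]*\cP[n+1,2n+1]=\cP[0,2n+1]$, and Lemma~\ref{Lem:stable} applies.
\end{proof}

A lattice $N$ is {\em coflasque} if $H^1(H,N)=0$ for all subgroups $H$.
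For a module $M$, the sequence
\begin{equation}\label{Eq:NM}
0\to N_M\to\Z[M]\to M\to0
\end{equation}
is $H^0$-exact, and $N_M$ is coflasque.
A resolution of length $n\geq1$ by permutation projective modules can be made into a
permutation resolution of the same length, by adding complexes $F\xrightarrow{\id}F$
for a large permutation module $F$ \cite[Lemma 3.2]{Ka}.
In particular $\delta^+(\Gamma)\leq\rho(\Gamma)$.

\begin{lemma}\label{Lem:one}
If $M\oplus M'$ has a permutation resolution of length one, then $N_M$ is permutation projective,
and $M$ has a permutation resolution of length one.
\end{lemma}

\begin{proof}
By \cite[Propositions 3.1 and 3.6]{Ka}, the kernel of any map from a permutation module to $M\oplus M'$
which is surjective on all fixed points is permutation projective.
Apply this to $\Z[M]\oplus\Z[M']\to M\oplus M'$, and use \eqref{Eq:NM}.
\end{proof}

Let $\mathcal{E}$ be the endomorphism ring of $\bigoplus_H\Z[\Gamma/H]$,
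whose modules are the cohomological Mackey functors.
Put $\FP(M)=\Hom_\Gamma(\bigoplus_H\Z[\Gamma/H],M)$.
The functor $\FP$ identifies permutation projective modules with projective $\mathcal{E}$-modules,
and it takes $H^0$-exact sequences to exact ones.
By \cite[Theorem 1.7]{BSW}, the ring $\mathcal{E}$ has finite global dimension if and only if
\begin{equation}\label{Eq:cd}
\text{every Sylow subgroup of $\Gamma$ is cyclic or a dihedral $2$-group.}
\end{equation}
The next lemma is due to Katsura in the cyclic case, and essentially to Arnold \cite{A2} in the dihedral case.

\begin{lemma}\label{Lem:rho}
We have $\rho(\Gamma)=1$ for a cyclic $p$-group $\Gamma$, and $\rho(\Gamma)\leq2$ for a dihedral $2$-group $\Gamma$.
\end{lemma}

\begin{proof}
Over a cyclic $p$-group, every coflasque lattice is permutation projective \cite[Theorem 1.6]{Ka}.
So \eqref{Eq:NM} is the required resolution.

Let $\Gamma$ be dihedral, and let $X$ be a finitely generated $\mathcal{E}$-module which is free over $\Z$.
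It has finite projective dimension, and hence so does $X/\ell X$ over $\mathcal{E}/\ell\mathcal{E}$ for every prime $\ell$.
This ring is semisimple for odd $\ell$.
For $\ell=2$ its finitistic dimension is $3$, by Tambara's formula
$1+\max_H\operatorname{rank}H/\Phi(H)$ \cite[Theorem A]{T}.
So a third syzygy of $X$ is projective modulo every prime, and hence projective.
The global dimension of $\mathcal{E}$ can be computed on cyclic modules, so it is at most $4$.

For a module $M$, choose an exact sequence $0\to N_M\to F^0\to F^1\to F^2$ with free modules $F^i$.
It stays exact under $\FP$ because $N_M$ is coflasque.
Thus $\FP(N_M)$ is a third syzygy, and has projective dimension at most one.
Together with \eqref{Eq:NM}, this gives $\rho(\Gamma)\leq2$.
\end{proof}

\begin{proposition}\label{Prop:two}
The conditions $\delta(\Gamma)\leq2$, $\delta^+(\Gamma)\leq2$, $\rho(\Gamma)\leq2$ and \eqref{Eq:cd} are equivalent.
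\end{proposition}

\begin{proof}
Suppose that $\delta(\Gamma)\leq2$, and let $N$ be coflasque.
Then $\Hom_\cS(\Z[\Gamma/H],\Sigma N)=H^1(H,N)=0$ for all $H$.
Hence a retraction onto $\Sigma N$ from an object of $\cP*\cP[1,2]$ factors through an object of $\cP[1,2]$.
So $N$ is a direct summand of an object of $\cP[0,1]$.
By Lemmas~\ref{Lem:stable} and~\ref{Lem:one}, $N$ has an $H^0$-exact resolution of length one
by permutation projective modules.
Taking $N=N_M$, we get $\rho(\Gamma)\leq2$.
Thus the first three conditions are equivalent.

Every $\mathcal{E}$-module has a second syzygy of the form $\FP(M)$.
So $\rho(\Gamma)\leq2$ implies that $\mathcal{E}$ has finite global dimension, which gives \eqref{Eq:cd}.
Conversely, \eqref{Eq:cd} implies $\delta(\Gamma)\leq2$ by Lemma~\ref{Lem:rho} and Proposition~\ref{Prop:Sylow}.
\end{proof}

\section{Bimodules over cyclic groups of prime order}\label{Sec:Bimod}

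Let $\Lambda$ be the integral group ring of $\langle a\rangle\times\langle b\rangle=C_p\times C_p$.
We regard $\Lambda$-modules as $\Z C_p$-bimodules, with $a$ acting on the left and $b$ on the right.
The regular bimodule is $\Delta=\Lambda/(a-b)$.
We call a $\Lambda$-module {\em separated} if it is a finite direct sum of copies of
$\Lambda$, $\Lambda/(a-1)$, $\Lambda/(b-1)$ and $\Z$.

\begin{proposition}\label{Prop:bimod}
There exist a complex $B''$ of separated modules in degrees $0,\dots,2p-2$
and a chain map $B''\to\Delta$ which has a section in the derived category of $\Lambda$.
If $p=2$, we can arrange that $B''\to\Delta$ is a homotopy equivalence of complexes of $\Z\langle b\rangle$-modules.
\end{proposition}

We will find $B''$ inside an infinite resolution of $\Delta$,
which is built from higher homotopies as in \cite[Section 7]{Ei}.
Put
\[
\nu_a=\sum_{i=0}^{p-1}a^i,\quad
\nu_b=\sum_{i=0}^{p-1}b^i,\quad
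\kappa=\sum_{i+j=p-1}a^ib^j,\quad
\lambda=\sum_{i+j\leq p-2}a^ib^j,
\]
where $i,j\geq0$. Then
\[
(a-b)\lambda=\nu_a-\nu_b,\qquad (b-1)\lambda=\kappa-\nu_a,\qquad \nu_a\kappa=\nu_a\nu_b,
\]
and the annihilator of $a-b$ is $\Lambda\kappa\cong\Delta$.
Let $\nu\in\Delta$ be the common image of $\nu_a$ and $\nu_b$.

Let $A$ be the graded module which is the direct sum of eight cyclic modules.
The subscript of a generator is its degree.
The elements $u_0,u_1$ generate copies of $\Lambda$, and $v_0,v_3$ generate copies of $\Z$.
The elements $x_1,x_2$ generate copies of $\Lambda/(b-1)$, and $y_1,y_2$ generate copies of $\Lambda/(a-1)$.
Define $\Lambda$-linear maps $d,\alpha,\beta$ of degrees $-1,1,1$ by the following table.
\[
\begin{array}{c|ccc}
 & d & \alpha & \beta\\ \hline
u_0 & 0 & u_1 & y_1-x_1\\
v_0 & 0 & 0 & \nu_by_1-\nu_ax_1\\
u_1 & (a-b)u_0 & 0 & x_2+y_2\\
x_1 & \nu_bu_0-v_0 & x_2 & 0\\
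y_1 & \nu_au_0-v_0 & -y_2 & 0\\
x_2 & (a-1)x_1-\nu_bu_1 & 0 & v_3\\
y_2 & (b-1)y_1+\nu_au_1 & 0 & -v_3\\
v_3 & \nu_ax_2+\nu_by_2 & 0 & 0
\end{array}
\]
Let $\gamma$ be the map of degree $3$ which sends $v_0$ to $v_3$ and the other generators to zero.
Evaluation on the generators gives
\begin{gather*}
d^2=\alpha^2=\beta^2=0,\qquad \alpha\beta+\beta\alpha=-(d\gamma+\gamma d),\\
d\alpha+\alpha d=a-b,\qquad d\beta+\beta d=\nu_a-\nu_b.
\end{gather*}
Hence $h=\beta-\lambda\alpha$ satisfies
\begin{equation}\label{Eq:h}
dh+hd=0,\qquad h^2=\lambda(d\gamma+\gamma d).
\end{equation}
Let $K\subset A$ be the subcomplex $\Lambda u_1\to\Lambda u_0$.
It has $H_0(K)=\Delta$ and $H_1(K)=\Lambda\kappa u_1\cong\Delta$.

\begin{lemma}\label{Lem:A}
The complex $A$ has homology only in degrees $0$ and $1$.
The maps $H_0(K)\to H_0(A)$ and $h\colon H_0(A)\to H_1(A)$ are isomorphisms.
If we use them to identify $H_1(A)$ with $\Delta$, then $H_1(K)\to H_1(A)$ is multiplication by $1-b$.
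\end{lemma}

\begin{proof}
The quotient $A/K$ has $H_0=H_3=0$.
Its groups $H_1$ and $H_2$ are infinite cyclic, generated by $y_1-x_1$ and $\nu_ax_2$ respectively.
The connecting map sends $y_1-x_1$ to $(\nu_a-\nu_b)u_0$, which is zero in $H_0(K)$.
It sends $\nu_ax_2$ to $-\nu_a\kappa u_1$, which has infinite order in $H_1(K)$.
So $H_0(A)=\Delta$ and $H_2(A)=H_3(A)=0$, and there is an exact sequence
\[
0\to\Delta/\Z\nu\to H_1(A)\to\Z\to0.
\]
The cycle $w=hu_0=y_1-x_1-\lambda u_1$ maps to a generator of $\Z$, and
\[
(b-1)w=dy_2-\kappa u_1.
\]
Hence $w$ generates $H_1(A)$, and $h\colon\Delta\to H_1(A)$ is surjective.
It is bijective because $H_1(A)$ has rank $p$.
The last assertion follows from the displayed formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:bimod}]
Let $B=\bigoplus_{j\geq0}Ae_j$, where $e_j$ has degree $2j$.
Let $\partial$ send $ze_j$ to $ze_{j-1}$ for $z\in A$, with $e_{-1}=0$.
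By \eqref{Eq:h}, and because $A$ has no non-zero endomorphism of degree greater than three, the map
\[
d+h\partial-\lambda\gamma\partial^2
\]
is a differential on $B$.
Filtering by $j$ and using Lemma~\ref{Lem:A}, we see that $B$ is a resolution of $\Delta$.
The augmentation $\varepsilon$ sends $u_0e_0$ to $1$ and $v_0e_0$ to $\nu$.

The chain map $\partial$ defines a class $\sigma\in\Ext^2_\Lambda(\Delta,\Delta)$.
The exact sequence $0\to A\to B\xrightarrow{\partial}\Sigma^2B\to0$ shows that, up to sign,
$\sigma$ is the class of the truncation triangle $\Sigma H_1(A)\to A\to H_0(A)$.
Let $\zeta$ be the corresponding class for $K$.
By naturality and Lemma~\ref{Lem:A}, we have $\sigma=\pm(b-1)\zeta$.

Put $D=\langle ab^{-1}\rangle$.
Shapiro's lemma gives $\Ext^n_\Lambda(\Delta,-)=H^n(D,-)$, and $D$ acts trivially on $\Delta$.
So $\Ext^{2p-2}_\Lambda(\Delta,\Delta)=\Delta/p\Delta$, and $(b-1)^{p-1}$ acts on this group as $\nu_b$.
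It follows that
\[
\sigma^{p-1}=\pm\nu_b\zeta^{p-1}
\]
lies in the image of $\Ext^{2p-2}_\Lambda(\Delta,\Z\nu)$.
In other words, the morphism $\partial^{p-1}\varepsilon^{-1}\colon\Delta\to\Sigma^{2p-2}B$
of the derived category factors through $\Sigma^{2p-2}(\Z v_0e_0)$.

Let $B'\subset B$ be the inverse image of $\Z v_0e_0$ under $\partial^{p-1}$, that is,
\[
B'=Ae_0\oplus\cdots\oplus Ae_{p-2}\oplus\Z v_0e_{p-1}.
\]
Since $\partial^{p-1}$ identifies $B/B'$ with $\Sigma^{2p-2}(B/\Z v_0e_0)$,
the morphism $\varepsilon^{-1}\colon\Delta\to B$ lifts to $B'$.
The top term of $B'$ is $\Z v_3e_{p-2}$, in degree $2p-1$.
Let $B''$ be the subcomplex of $B'$ in degrees at most $2p-2$.
We have
\[
\Hom(\Delta,B'/B'')=\Ext_\Lambda^{2p-1}(\Delta,\Z)=H^{2p-1}(D,\Z)=0.
\]
So the morphism lifts further to $B''$. This proves the first assertion.

For $p=2$, we use instead the complex
\[
0\to\Z\to\Lambda x_1\oplus\Lambda y_1\xrightarrow{d}\Lambda u_0\oplus\Z v_0\to\Delta\to0,
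\qquad 1\mapsto\nu_by_1-\nu_ax_1.
\]
The cokernel of $d$ is $\Lambda/(\nu_a-\nu_b)=\Delta$.
If $fx_1+gy_1$ is a cycle, then $f\nu_b=-g\nu_a$ is fixed by $a$ and $b$,
so the cycle is an integer multiple of $\nu_by_1-\nu_ax_1$.
Thus the sequence is exact.
Over $\langle b\rangle$, the module $\Delta$ is free, so the image of $d$ is permutation projective.
An extension of a permutation projective module by $\Z$ splits, because $H^1(H,\Z)=0$ for finite $H$.
Hence the whole sequence splits over $\langle b\rangle$.
\end{proof}

\section{Resolutions over products and over $p$-groups}\label{Sec:Upper}

We now prove the upper bounds.

\begin{proof}[Proof of Theorem~\ref{Thm:Tec}]
We may assume that $\rho=\rho(\Gamma)$ is finite.
Put $C=C_p^{\,m}$ and $n=2(p-1)m$, and let $M$ be a $\Z[\Gamma\times C]$-module.
Let $F\to\Delta$ be a free resolution over $\Lambda$.
By Proposition~\ref{Prop:bimod}, it factors as $F\to B''\to\Delta$.
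Take $m$-th tensor powers over $\Z$, and then tensor with $M$ over $\Z C$.
We get chain maps of $\Z[\Gamma\times C]$-modules
\[
F^{\otimes m}\otimes_{\Z C}M\to Y\to M,\qquad Y=(B'')^{\otimes m}\otimes_{\Z C}M.
\]
The composite is a quasi-isomorphism, because $F^{\otimes m}\to\Z C$
is a homotopy equivalence of complexes of right modules.
So $M$ is a retract of $Y$ in the derived category.
If $p=2$, then $Y\to M$ is itself a quasi-isomorphism, by the last assertion of Proposition~\ref{Prop:bimod}.

The complex $Y$ lives in degrees $0,\dots,n$.
Since $B''$ is separated, each $Y_j$ is a sum of modules $\Z[C/C']\otimes U$,
where $C$ acts on the first factor and $\Gamma$ acts on the second.
Here $U$ is the module of coinvariants of $M$ under a subgroup of $C$.

Call a chain map an {\em equivalence} if it is a quasi-isomorphism
on the fixed points of every subgroup of the form $\Gamma_1\times C_1$.
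Let $\mathcal{Q}$ be the class of direct summands of permutation modules whose stabilizers have this form.
A chain map from a bounded complex in $\mathcal{Q}$ lifts, up to homotopy, along any equivalence.
We have
\[
(\Z[C/C']\otimes U)^{\Gamma_1\times C_1}=\Z[C/C']^{C_1}\otimes U^{\Gamma_1}.
\]
So $H^0$-exact resolutions of the modules $U$ give equivalences $R_j\to Y_j$,
where $R_j$ is a complex in $\mathcal{Q}$ in degrees $0,\dots,\rho$.

We claim that the truncation $Y_{\leq j}$ receives an equivalence from a complex $X^{(j)}$ in $\mathcal{Q}$
in degrees $0,\dots,j+\rho$.
Start with $X^{(0)}=R_0$.
The complex $Y_{\leq j}$ is the cone of a map $\Sigma^{j-1}Y_j\to Y_{\leq j-1}$.
Lift this map, up to homotopy, to $\Sigma^{j-1}R_j\to X^{(j-1)}$, and let $X^{(j)}$ be the cone.
The claim follows from the five lemma.

Thus $M$ is a retract of $X^{(n)}$ in the derived category.
Adding complements with zero differential, we can make $X^{(n)}$ a complex of permutation modules
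in degrees $0,\dots,n+\rho$.
Lemma~\ref{Lem:stable} now gives $\delta(\Gamma\times C)\leq n+\rho$.
If $p=2$, then $X^{(n)}$ is a resolution of $M$ by permutation projective modules,
which gives $\delta^+(\Gamma\times C)\leq n+\rho$.
\end{proof}

We pass from elementary abelian groups to arbitrary $p$-groups
by the method of Quillen \cite[Section 6]{Q}.

\begin{proposition}\label{Prop:general}
For a $p$-group $P$ of order $p^a>1$ and rank $r$, we have $\delta(P)<4arp^{a+1}$.
\end{proposition}

\begin{proof}
Let $\cU_l$ be the class of objects of $\cS$, for the group $P$,
all of whose shifts are direct summands of objects of $\cP[0,l-1]$.
It is closed under shifts, sums and summands, and $\cU_l*\cU_{l'}\subset\cU_{l+l'}$.
By Theorem~\ref{Thm:Tec} and Lemma~\ref{Lem:rho},
every elementary abelian subgroup $E$ satisfies $\delta(E)+1\leq2pr$.
So every module induced from such a subgroup lies in $\cU_{2pr}$.

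Let $c$ be the rank of the center of $P$.
Choose $c$ irreducible complex representations whose sum is faithful on the center, and hence faithful.
Each has degree at most $p^{(a-c)/2}$.
So $P$ embeds in a unitary group $U(n)$ with $n^2\leq c^2p^{a-c}\leq\frac98p^a$,
and therefore $n^2+1\leq2p^a$.

Let $S\subset U(n)$ be the group of diagonal matrices of order dividing $p$.
The manifold $Z=U(n)/S$ is a finite $P$-CW complex of dimension $n^2$ \cite{I},
and its stabilizers are elementary abelian.
Since $H^*(BS,\F_p)$ is free over $H^*(BU(n),\F_p)$, the map $H^*(BS,\F_p)\to H^*(Z,\F_p)$ is surjective.
This map factors through the equivariant cohomology $H^*_P(Z,\F_p)$.
Lifting a basis, we see that the cellular cochain complex $C^*(Z,\F_p)$
is a direct sum of shifts of $\F_p$ in the derived category of $\F_pP$.

Hence every $\F_pP$-module $V$ is a direct summand of $V\otimes C^*(Z,\F_p)$ in the derived category.
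This complex has $n^2+1$ terms, and each is a sum of modules induced from elementary abelian subgroups.
So $V\in\cU_l$ with $l=4rp^{a+1}$.

Finally, let $X$ be a lattice.
Multiplication by $p^a$ on $X$ is zero in $\cS$, so $X$ is a direct summand of $X/p^aX$ in $\cS$.
The latter has a filtration with $a$ quotients isomorphic to $X/pX$.
Thus $X\in\cU_{al}$, and $\delta(P)\leq al-1$ by Lemma~\ref{Lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The first sentence consists of Propositions~\ref{Prop:Sylow} and~\ref{Prop:strict}.
The lower bounds are trivial for $r=1$.
For $r\geq2$ they follow from Propositions~\ref{Prop:lower} and~\ref{Prop:Sylow},
because $P$ contains $C_p^{\,r}$.
The upper bound in (1) is Proposition~\ref{Prop:general}.

In (2), $P$ is the product of a non-trivial cyclic group and $C_p^{\,r-1}$.
In (3), $P$ is the product of a dihedral group and $C_2^{\,r-2}$.
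Theorem~\ref{Thm:Tec} and Lemma~\ref{Lem:rho} give
$\delta(P)\leq1+2(p-1)(r-1)$ in the first case and $\delta^+(P)\leq2+2(r-2)$ in the second.
\end{proof}

\end{document}
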